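# Narrow-Line Incoherent Light Scattering from a Trapped BEC beyond the Thomas-Fermi Description

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the cross section for resonant incoherent light scattering by a large, optically thin Bose-Einstein condensate without assuming that the excited atom is short-lived. The result holds in any harmonic trap, for line widths $\gamma$ down to almost the trap frequency $\omega_T$. Within Bogoliubov theory we prove that its relative root-mean-square error is $O(\sqrt{\omega_T/\gamma})$. One consequence is that the Thomas-Fermi line shape fails for $\gamma\lesssim\sqrt{\mu\omega_T}$, where a narrower atomic line gives a broader spectrum. Another is that the interaction of the excited atom with the condensate can extinguish the resonance attributed to particle annihilation.

---

A condensate whose chemical potential $\mu$ greatly exceeds the trap frequency behaves locally like a uniform gas. Timmermans and Tommasini [1] used this to obtain an analytical cross section for resonant light scattering. It contains two resonances, one of which signals the creation of a quasi-particle by the removal of an atom. Its off-resonant limit [2] has since been measured [3] and refined by WKB [4], eikonal [5] and time-dependent [6] methods, all of which eliminate the excited atom. The resonant treatments known to us describe a local response [1,7,8] or a single trapped atom [9]. A local response requires that the potential energy of the excited atom change by much less than $\gamma$ during its lifetime. This is restrictive, because only a narrow line separates the two resonances.

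In this letter we remove that requirement, include the interaction of the excited atom with the condensate, and bound the error of the resulting formula. We borrow the time-dependent form of the scattering amplitude from molecular Raman theory, where motion in the intermediate state is known to shape spectra [10]. Interaction shifts of optical lines in a condensate are also known [11]. To our knowledge, the cross section below and its error bounds are new.

The main change to the Thomas-Fermi description is that each resonant denominator, of local detuning $D$, is replaced according to

$$
\frac1{D+i\gamma/2}\ \to\ \mathcal G(D,\kappa)=-i\int_0^\infty d\tau\,e^{(iD-\gamma/2)\tau+i\kappa\tau^2/2}
=-i\sqrt{\frac{\pi}{-2i\kappa}}\;w\!\left(\frac{D+i\gamma/2}{\sqrt{-2i\kappa}}\right),\tag{1}
$$

where $w$ is the Faddeeva function. The chirp $\kappa$ depends on the motion of both the excited atom and the quasi-particle.

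We set $\hbar=m=\mu=1$. The trap frequencies are $\lambda_i\omega_T$ with $\lambda_1\lambda_2\lambda_3=1$, and the small parameter is $\epsilon=\omega_T/\mu$. Positions are measured in units of $R=\sqrt{\mu/m}/\omega_T$, so the momentum is $\mathbf P=-i\epsilon\nabla$ and the trap is $V=\frac12\sum\lambda_i^2x_i^2$. The condensate density is $(\mu/g)\eta^2$, where $g$ is the coupling constant and $\eta$ is the positive decaying solution [12] of $(P^2/2+V-1+\eta^2)\eta=0$. The quasi-particle modes $Y_n=(u_n,v_n)$, of energy $\omega_n>0$, are eigenvectors of

$$
\mathcal H=\begin{pmatrix}L&\eta^2\\-\eta^2&-L\end{pmatrix},\qquad L=\tfrac12P^2+V-1+2\eta^2 .\tag{2}
$$

They are normalized by $\int Y_n^\dagger JY_n=1$, with $J=\mathrm{diag}(1,-1)$.

The energy product $(\Phi'|\Phi)=\int\Phi'^\dagger J\mathcal H\Phi$ is non-negative, because $L-\eta^2$ has the positive null vector $\eta$. Modulo the vector $(\eta,-\eta)$, $\mathcal H$ is self-adjoint in this product. The spectral measure of $\Phi$ at positive frequencies is $\sum_n\omega_n|\int Y_n^\dagger J\Phi|^2\delta(\omega-\omega_n)$.

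Let $\mathbf K_1=\mathbf k_{in}$ and $\mathbf K_2=-\mathbf k_{out}$, both of length $k$. The momentum transfer is $\mathbf q=\mathbf K_1+\mathbf K_2\neq0$, and $E_r=q^2/2$. The excited atom feels the potential $U=\alpha V+\beta\eta^2$, where $\beta g$ is its coupling to ground-state atoms. Reference [1] has $\beta=0$. With $\omega_0$ the transition frequency, we define the detuning $\Delta=\omega_{in}-\omega_0+\mu-k^2/2$ and the propagator $G(\Delta)=[\Delta+i\gamma/2-(P^2-k^2)/2-U]^{-1}$.

We work at zero temperature, to second order in the light field and to leading order in the Bogoliubov expansion. With $\mathcal N=\mu R^3/g$, the amplitude for creating quasi-particle $n$ is $\mathcal N^{1/2}A_n$, where

$$
A_n=\int d^3x\left[u_n^*e^{i\mathbf K_2\cdot\mathbf x/\epsilon}\phi_1+v_n^*e^{i\mathbf K_1\cdot\mathbf x/\epsilon}\phi_2+\beta\eta\,(u_n^*+v_n^*)\,\phi_1\phi_2\right],\tag{3}
$$

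$$
\phi_1=G(\Delta)\,e^{i\mathbf K_1\cdot\mathbf x/\epsilon}\eta,\qquad \phi_2=G(\Delta-\omega_n)\,e^{i\mathbf K_2\cdot\mathbf x/\epsilon}\eta .
$$

In the first term an atom leaves the condensate, and in the second an atom enters it. These are the two paths of Ref. [1]. In the third, a condensate atom is excited, emits the quasi-particle through its coupling to the density, and returns to the condensate. This path has two condensate factors $\mathcal N^{1/2}$ and a vertex $\beta\mathcal N^{-1/2}$, so it is of the same order as the others.

The cross section $d^2\sigma/d\Omega\,d\omega$ is $\mathcal N\sum_n|A_n|^2\delta(\omega-\omega_n)$ times the single-atom dipole factor of Ref. [1]. Since it is discrete, it must be smoothed. Take a real Schwartz function $W$ of unit integral whose transform $\hat W(s)=\int W(\xi)e^{-i\xi s}d\xi$ vanishes for $|s|>s_0$, a small constant chosen below. With $W_\epsilon(\xi)=W(\xi/\epsilon)/\epsilon$, we study

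$$
I(\omega,\Delta)=\mathcal N\sum_n\frac{\omega_n}{\omega}\,|A_n|^2\,W_\epsilon(\omega-\omega_n).\tag{4}
$$

The resolution is a fixed multiple of $\omega_T$, and across it $\omega_n/\omega=1+O(\epsilon)$.

We fix the $\lambda_i$, $\alpha$, $\beta$ and the photon momenta. We keep $\omega$ in a fixed closed interval inside the band $E_r<\omega<(E_r^2+2E_r)^{1/2}$. The line width may be anywhere in the range

$$
\epsilon^{1-\delta}\le\gamma\le\gamma_0,\tag{5}
$$

with arbitrary fixed $0<\delta<1$ and $\gamma_0>0$. Constants $C,c$ do not depend on $\epsilon$, $\gamma$, $\Delta$ or $\omega$. "Negligible" means smaller than every power of $\epsilon$.

To pass to the time domain, let $\psi_j$ solve

$$
i\partial_\tau\psi_j=(\mathbf K_j\cdot\mathbf P+\tfrac12P^2+U)\psi_j,\qquad\psi_j(0)=\eta .\tag{6}
$$

Write each $G$ as a time integral and replace $e^{-i\omega_n\tau}$ by $e^{-i\mathcal H\tau}$. Then $A_n=\int Y_n^\dagger J\Phi$ exactly, with

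$$
\Phi=-i\int_0^\infty d\tau\,e^{(i\Delta-\gamma/2)\tau}\Big[\Phi_1+e^{-i\mathcal H\tau}\Phi_2-i\beta\int_0^\tau d\tau_2\,e^{-i\mathcal H\tau_2}\Phi_3\Big].\tag{7}
$$

The sources $\Phi_1,\Phi_2,\Phi_3$ are $e^{i\mathbf q\cdot\mathbf x/\epsilon}$ times, respectively,

$$
\psi_1(\tau)\binom10,\qquad\psi_2(\tau)\binom0{-1},\qquad\eta\,\psi_1(\tau-\tau_2)\,\psi_2(\tau_2)\binom1{-1}.
$$

The function $W_\epsilon(\omega-\cdot)$ is negligible at non-positive frequencies, so we may set $I=(\mathcal N/\omega)\,(\Phi|W_\epsilon(\omega-\mathcal H)\Phi)$. This is a double integral over $\tau,\tau'$ of $e^{i\Delta t-\gamma T}$ times a kernel independent of $\Delta$, where

$$
t=\tau-\tau',\qquad T=(\tau+\tau')/2 .
$$

All our estimates are made on this kernel.

We first need bounds on the condensate, including its surface. They are of a known type [13], and we give a short proof for three dimensions. Put $a=1-V$, $a_\pm=\max(\pm a,0)$ and $\ell=\max(a,\epsilon^{2/3})$. For every multi-index $l$,

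$$
|\eta^2-a_+|\le C\epsilon^{2/3},\qquad|\partial^l\eta|\le C_l\,\ell^{1/2-|l|}\,e^{-c\,a_-/\epsilon^{2/3}}.\tag{8}
$$

For the lower bound on $\eta^2$, consider a ball of radius $\epsilon^{2/3}$ about $\mathbf x_0$. Its first Dirichlet eigenfunction, scaled to height $[a(\mathbf x_0)-C\epsilon^{2/3}]^{1/2}$, is a subsolution. It lies below $\eta$, since a maximum of their ratio above one would contradict the equation.

For the upper bound, use $\epsilon^2\nabla^2\eta^2\ge4\eta^2(\eta^2-a)$. The function $f=[a+(a^2+\epsilon^{4/3})^{1/2}]/2$ satisfies $\nabla^2f\le C\epsilon^{-2/3}$. At a positive maximum of $\eta^2-f$ we therefore have $4(\eta^2-f)^2\le C\epsilon^{4/3}$. In the region $a\le-\epsilon^{2/3}$, the barrier $C\epsilon^{2/3}e^{ca/\epsilon^{2/3}}$ for $\eta^2$ gives the decay.

For the derivatives, suppose first that $a(\mathbf x_0)$ exceeds a large multiple of $\epsilon^{2/3}$. Rescale lengths by $a(\mathbf x_0)$ and $\eta$ by $a(\mathbf x_0)^{1/2}$. The equation keeps its form, with $\tilde\epsilon=\epsilon/a(\mathbf x_0)^{3/2}\le1$, and $3\eta^2-a\ge c$ on a ball of fixed radius. The operator $-\tilde\epsilon^2\nabla^2/2+3\eta^2-a$ maps $\partial^l\eta$ to terms containing only lower derivatives. Interior elliptic estimates bound the boundary values by $C\tilde\epsilon^{-|l|}$, and the maximum principle damps them by $e^{-c/\tilde\epsilon}$. Induction on shrinking balls gives (8). At all other points, (8) follows from the decay and from interior estimates on balls of radius $\epsilon/\max(|a|,\epsilon^{2/3})^{1/2}$.

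Equation (8) and the equation for $\eta$ also show that $\eta^2=a+O(\epsilon^2)$, with all derivatives, on compact subsets of $V<1$.

Next we control the excited atom. For $0\le\nu\le1/3$, define

$$
\mathcal M_p(\psi)=\sum_{|l|+|l'|\le p}\epsilon^{-\nu|l|}\,\|x^{l'}P^l\psi\|_{L^2}.
$$

By (8), $\mathcal M_p(\eta)\le C$ and $|\nabla U|\le C(1+|\mathbf x|)$, while $|\partial^lU|\le C\epsilon^{-2(|l|-1)/3}$ for $|l|\ge2$. Commuting $x^{l'}P^l$ through (6) gives

$$
d\mathcal M_p(\psi_j)/d\tau\le C\epsilon^{1-\nu}\mathcal M_p(\psi_j).\tag{9}
$$

For $\nu=0$, this and Sobolev's inequality bound the kernel by $(1+T)^2e^{C\epsilon T}$ times a fixed power of $1/\epsilon$. By (5), times $T>\epsilon^{\delta/2-1}$ are then negligible, and we discard them.

From now on $\nu=\min(1/3,\delta/2)$, so that (9) keeps every $\mathcal M_p(\psi_j)$ bounded. We call a function *slow* if all its $\mathcal M_p$ are bounded by constants times one fixed power of $1/\epsilon$. Products of slow functions are slow, by Sobolev's inequality.

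The evolution (6) is also local. Let a solution $\psi$ vanish initially on the support of a smooth cutoff $\zeta$, and let $\zeta'=1$ near that support. The same commutator argument gives $\mathcal M_p(\zeta\psi)\le C\epsilon\tau\sup\mathcal M_{p+1}(\zeta'\psi)$. Since $\epsilon\tau\le2\epsilon^{\delta/2}$, iteration with nested cutoffs shows that $\psi$ stays negligible at any fixed distance from its initial support.

We can now confine the sources to the shell selected by energy conservation. The local quasi-particle energy is $E(\mathbf x,\mathbf p)=[\frac12p^2(\frac12p^2+2a)]^{1/2}$. At $\mathbf p=\mathbf q$ it equals $\omega$ on the ellipsoid

$$
V=1-z,\qquad z=\frac{\omega^2-E_r^2}{2E_r}.\tag{10}
$$

Choose a smooth cutoff $\chi$ that equals one for $|V-1+z|\le d$ and vanishes for $|V-1+z|\ge2d$. Take $d$ small enough that this shell avoids the center and the surface, and that $E_r+2d<\omega$. By (8) and locality, the sources are negligible for $V>1+d$.

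In the remaining region outside the shell, write

$$
e^{-i\mathbf q\cdot\mathbf x/\epsilon}(\mathcal H-\omega)e^{i\mathbf q\cdot\mathbf x/\epsilon}=Q(\mathbf x)+J(\mathbf q\cdot\mathbf P+\tfrac12P^2).
$$

Up to $O(\epsilon^{2/3})$, $\det Q$ equals $\omega^2-E(\mathbf x,\mathbf q)^2$ for $V<1$ and $\omega^2-(E_r+V-1)^2$ for $V>1$. It is therefore bounded away from zero, and by (8) $Q^{-1}$ preserves slowness. For a slow $b$ supported in this region,

$$
e^{i\mathbf q\cdot\mathbf x/\epsilon}b=(\mathcal H-\omega)e^{i\mathbf q\cdot\mathbf x/\epsilon}Q^{-1}b-e^{i\mathbf q\cdot\mathbf x/\epsilon}J(\mathbf q\cdot\mathbf P+\tfrac12P^2)Q^{-1}b .
$$

Apply any Schwartz function of $(\omega-\mathcal H)/\epsilon$. The first term gains a factor $\epsilon$ and the second a factor $\epsilon^\nu$. Both keep their form, so the step can be repeated indefinitely. Thus $1-\chi$ times any source contributes negligibly.

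On the shell, all coefficients are smooth uniformly in $\epsilon$, and geometrical optics applies. Put $y=\epsilon\tau$ and $\tilde\alpha=\alpha-\beta$, so that $U=\beta+\tilde\alpha V$ to leading order. By locality and (9), $\psi_j$ equals $e^{i\Theta_j/\epsilon}$ times a smooth amplitude, up to a negligible error. The amplitude is $\eta$ at $y=0$. The phase solves $\partial_y\Theta_j+\mathbf K_j\cdot\nabla\Theta_j+\frac12|\nabla\Theta_j|^2+U=0$, which gives

$$
\Theta_j=-yU+\tfrac12y^2\,\mathbf K_j\cdot\nabla U+O(y^3).\tag{11}
$$

Each cut-off source thus has the form $\Xi=e^{i(\mathbf q\cdot\mathbf x+\Theta)/\epsilon}b$, with $\Theta=\Theta_1(y-y_2)+\Theta_2(y_2)$ and $y_2=\epsilon\tau_2$. The first path has $y_2=0$ and the second has $y_2=y$. Two such sources contribute to the kernel through

$$
\big(e^{-i\mathcal H\tau_2'}\Xi'\big|W_\epsilon(\omega-\mathcal H)e^{-i\mathcal H\tau_2}\Xi\big)
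=e^{-i\omega(\tau_2-\tau_2')}\!\int\!\frac{ds}{2\pi\epsilon}\,\hat W(s-y_2+y_2')\,e^{i\omega s/\epsilon}\,(\Xi'|e^{-is\mathcal H/\epsilon}\Xi).\tag{12}
$$

Choose $s_0$ so that, for $|s|\le2s_0$, the quasi-particle rays stay inside the condensate, keep a nonzero momentum and form no caustic. The symbol of $\mathcal H$ then has the simple eigenvalues $\pm E$. The standard construction [14] gives an approximate evolution consisting of two waves, with smooth amplitudes and a residual of arbitrarily high order in $\epsilon$. Their phases solve $\partial_sS\pm E(\mathbf x,\nabla S)=0$, with $S=\mathbf q\cdot\mathbf x+\Theta$ at $s=0$. Their leading initial amplitudes are the projections of $b$ on the two eigenvectors.

Self-adjointness of $\mathcal H$ turns the small residual into a negligible error. The wave of energy $-E$ is also negligible in (12), because its total phase has the $s$-derivative $\omega+E>0$.

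On the ellipsoid (10), the positive-energy eigenvector is $(u,v)$, with

$$
u=\sqrt{\frac{E_r+z+\omega}{2\omega}},\qquad v=-\sqrt{\frac{E_r+z-\omega}{2\omega}} .
$$

At $y=0$ the three sources project on it with the coefficients $\sqrt z\,u$, $\sqrt z\,v$ and $z^{3/2}(u+v)$.

The third path can be reduced to the other two. At fixed $y$, Eq. (11) gives $\partial\Theta/\partial y_2=O(y)$, and this derivative is constant along rays. The total phase therefore has the $\tau_2$-derivative $-\omega+O(y)$, while $\tau_2$-derivatives of the amplitude are $O(\epsilon)$. Repeated integration by parts leaves only endpoint terms and a negligible remainder. Their leading form is

$$
-i\beta\int_0^\tau d\tau_2\,e^{-i\omega\tau_2}f(\tau_2)\ \to\ \frac\beta\omega\left[e^{-i\omega\tau}f(\tau)-f(0)\right],
$$

with smooth amplitude corrections $O(y+\epsilon)$. The endpoints have exactly the phases of the first two paths. We treat the primed source in the same way. The eigenvector equations $z(u+v)=(\omega-E_r)u=-(\omega+E_r)v$ then give the effective coherence factors

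$$
c_1=u\left[1-\beta\Big(1-\frac{E_r}\omega\Big)\right],\qquad c_2=v\left[1-\beta\Big(1+\frac{E_r}\omega\Big)\right].\tag{13}
$$

Their sum is $u+v=\sqrt{E_r/\omega}$ for every $\beta$.

It remains to integrate over $s$ and across the shell. Write $\mathbf x=\sqrt{2V}\Lambda^{-1}\hat{\mathbf n}$, with $\Lambda=\mathrm{diag}(\lambda_i)$ and $\hat{\mathbf n}$ a unit vector. Then $\nabla V=\sqrt{2V}\Lambda\hat{\mathbf n}$ and $d^3x=\sqrt{2V}\,dV\,d^2\hat n$. For paths $j,j'\in\{1,2\}$, the phase $F=\omega s+S-\mathbf q\cdot\mathbf x-\Theta_{j'}(y')$ is, up to cubic terms in $(s,y,y')$,

$$
F=s(\omega-E)-(y-y')U+\tfrac12(y^2\mathbf K_j-y'^2\mathbf K_{j'})\cdot\nabla U+sy\,\mathbf v_g\cdot\nabla U+\tfrac12s^2\,\mathbf v_g\cdot\nabla E .
$$

Here $E$ and $\mathbf v_g=\partial E/\partial\mathbf p$ are taken at momentum $\mathbf q$. On the ellipsoid, $\mathbf v_g=\mathbf q(E_r+z)/\omega$ and $dE/dV=-\rho$, with $\rho=E_r/\omega$.

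For small $s_0$, $F$ has exactly one critical point in $(s,V)$, at

$$
s=\tilde\alpha(y-y')/\rho+O\big((y+y')^2\big),\qquad V=1-z+O(y+y').
$$

At $y=y'=0$ its Hessian has determinant $-\rho^2$ and signature zero. At the critical point, the last two terms of $F$ combine to $\tilde\alpha^2(y^2-y'^2)\,\mathbf v_g\cdot\nabla V/2\rho$. The critical value $F_{jj'}$ is thus smooth in $(\hat{\mathbf n},y,y')$ and satisfies

$$
F_{jj'}/\epsilon=-U_zt+\tfrac12(\tau^2\boldsymbol\kappa_j-\tau'^2\boldsymbol\kappa_{j'})\cdot\hat{\mathbf n}+O(\epsilon^2T^3),\tag{14}
$$

where $U_z=\alpha(1-z)+\beta z$ and

$$
\boldsymbol\kappa_j=\epsilon\,\tilde\alpha\sqrt{2(1-z)}\;\Lambda\left[\mathbf K_j+\tilde\alpha\Big(1+\frac z{E_r}\Big)\mathbf q\right].\tag{15}
$$

Stationary phase with parameters [15] supplies a factor $2\pi\epsilon/\rho$ and a smooth amplitude. Let $N=16\sqrt2\,\pi\mathcal N/15$ be the Thomas-Fermi atom number, and let $\langle\cdot\rangle$ denote the average over $\hat{\mathbf n}$. Up to negligible terms,

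$$
I=I_0\iint d\tau\,d\tau'\,e^{i\Delta t-\gamma T}\sum_{j,j'}e^{-i\omega(\delta_{j2}\tau-\delta_{j'2}\tau')}\big\langle B_{jj'}e^{iF_{jj'}/\epsilon}\big\rangle,\tag{16}
$$

where

$$
I_0=\frac{15N}4\,z\sqrt{1-z}\,\frac\omega{E_r},\qquad B_{jj'}=c_jc_{j'}+O\big(\epsilon(1+T)\big).
$$

The remainders in $F_{jj'}$ and $B_{jj'}$ obey the same bounds after differentiation in $\hat{\mathbf n}$. If we drop them, the time integrals factorize, and we obtain our main result:

$$
\boxed{\,I_*=I_0\left\langle\,\big|c_1\,\mathcal G(D_1,\boldsymbol\kappa_1\cdot\hat{\mathbf n})+c_2\,\mathcal G(D_2,\boldsymbol\kappa_2\cdot\hat{\mathbf n})\big|^2\right\rangle\,}\tag{17}
$$

with $D_1=\Delta-U_z$ and $D_2=D_1-\omega$.

**Theorem.** *Suppose that $\boldsymbol\kappa_1$ and $\boldsymbol\kappa_2$ do not vanish on the chosen interval of $\omega$. Then, for small $\epsilon$ and every $\gamma$ in the range (5),*

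$$
\sup_\Delta|I-I_*|\le CN\frac{\epsilon}{\gamma^3},\qquad\|I-I_*\|\le C\sqrt{\frac\epsilon\gamma}\;\|I_*\|,\tag{18}
$$

*where $\|\cdot\|$ is the $L^2$ norm in $\Delta$ at fixed $\omega$.*

The hypothesis holds automatically if $\alpha\ne\beta$ and the light is not scattered exactly backwards. We complete the proof after describing the consequences.

For a broad line, Eq. (1) gives $|\mathcal G-(D+i\gamma/2)^{-1}|\le8|\kappa|/\gamma^3$. Equation (17) therefore reduces to the cross section of Ref. [1] when $\beta=0$ and $\gamma^2\gg|\boldsymbol\kappa_j|$. The criterion given there compares $\gamma^2$ with the force on the excited atom times its velocity, which is the first term in (15). The second term arises because the same force changes the momentum of the quasi-particle. It grows as $1/q$ and dominates at small scattering angles.

As an illustration, take an isotropic trap with $\mu=50\,\omega_T$ and $q=1$, as in Ref. [1]. Let $k=1$, $\alpha=1$, $\beta=0$ and $z=1/2$. Then $|\boldsymbol\kappa_j|=\sqrt7/50$, which is 2.6 times the first term alone. The crossover width $|\boldsymbol\kappa_j|^{1/2}\approx0.23\mu$ is about a quarter of the separation $\omega\approx0.87\mu$ between the resonances.

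For a narrow line, $\gamma^2\ll\kappa\equiv|\boldsymbol\kappa_j|$, the shape changes completely. Averaging over $\hat{\mathbf n}$ gives

$$
\langle|\mathcal G|^2\rangle=\int dt\,e^{iDt}\int_{|t|/2}^\infty dT\,e^{-\gamma T}\,\frac{\sin\kappa tT}{\kappa tT}.
$$

Extending the inner integral down to zero turns it into $\arctan(\kappa t/\gamma)/\kappa t$ and changes it by at most $C\min(|t|,1/\kappa|t|)$. The interference terms are smaller still, as shown below. With a relative $L^2$ error $O((\gamma^2/\epsilon)^{1/4})$, we find

$$
I_*\simeq I_0\sum_{j=1,2}c_j^2\,\frac\pi{|\boldsymbol\kappa_j|}\,\mathrm E_1\!\left(\frac{\gamma|D_j|}{|\boldsymbol\kappa_j|}\right),\qquad\mathrm E_1(\xi)=\int_\xi^\infty\frac{e^{-r}}r\,dr .\tag{19}
$$

Each resonance has the width $\kappa/\gamma$, which increases as the atomic line narrows. The smallest width is of order $\sqrt{\mu\omega_T}$ and is reached at $\gamma\sim\sqrt\kappa$. Below this value, the $L^2$ norm of the Thomas-Fermi Lorentzian is too large by a factor of order $\sqrt\kappa/\gamma$, so its relative error is unbounded.

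These results also bear on the proposal [1] to observe quasi-particle creation through particle annihilation. The two resonances are separated only if $\gamma+\kappa/\gamma\ll\omega$. Their areas are then $2\pi I_0c_j^2/\gamma$, independent of the chirp. The ratio of the areas is the Bogoliubov ratio $v^2/u^2$ for $\beta=0$ or $\beta=1$, but not in general. At $\beta=\omega/(\omega+E_r)$ the second resonance disappears at leading order, although $v\neq0$. A measurement of $v$ by this method therefore requires knowledge of the excited-state interaction.

We now prove (18). By (16), $I-I_*=I_0\int dt\,e^{i\Delta t}\mathcal R(t)$, where $\mathcal R$ is an integral over $T\ge|t|/2$ that does not depend on $\Delta$. We claim that

$$
\|\mathcal R\|_{L^1}\le C\epsilon\gamma^{-3},\qquad\|\mathcal R\|_{L^2}\le C\min(\epsilon\gamma^{-5/2},\gamma^{-1}).\tag{20}
$$

Consider first $j=j'$. At $y=y'$ the phase $F$ vanishes identically in $V$ for $s=0$, so the critical point lies at $s=0$ and $F_{jj}=0$. Hence $F_{jj}$ is divisible by $y-y'$, and (14) sharpens to

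$$
F_{jj}/\epsilon=-U_zt+\epsilon tT\left[\boldsymbol\kappa_j\cdot\hat{\mathbf n}/\epsilon+\epsilon T\,r(\hat{\mathbf n})\right],
$$

where $r$ and its angular derivatives are bounded. Since $\boldsymbol\kappa_j\neq0$ and $\epsilon T$ is small, the bracket has only two critical points on the sphere, both nondegenerate. An angular average with this phase and a smooth bounded amplitude is therefore at most $C/(1+\epsilon|t|T)$.

Multiply $r$ and the remainder in $B_{jj}$ by a parameter running from zero to one. Differentiating in this parameter brings down either $O(\epsilon(1+T))$ or $O(\epsilon|t|T\cdot\epsilon T)$. The exact and approximate averages thus differ by at most

$$
C\min\left\{\epsilon(1+T),\ \frac1{\epsilon|t|T}\right\}.\tag{21}
$$

The first entry, integrated with the weight $e^{-\gamma T}$ over $|t|\le2T$, gives the $L^1$ bound $C\epsilon\gamma^{-3}$ and the $L^2$ bound $C\epsilon\gamma^{-5/2}$. The $L^2$ norm of (21) over all $t$ is at most $C(1+1/T)^{1/2}$. Minkowski's inequality then gives the bound $C/\gamma$.

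Now let $j\ne j'$. The exact and approximate integrands differ by at most $C[\epsilon(1+T)+\epsilon^2T^3]e^{-\gamma T}$, which gives (20) when $\gamma\ge\sqrt\epsilon$. For $\gamma\le\sqrt\epsilon$, note that at fixed $t$ the total phase has first $T$-derivative $\pm\omega+O(\epsilon T)$ and second derivative $O(\epsilon)$, while $\partial_TB_{jj'}=O(\epsilon)$. One integration by parts bounds the exact and the approximate term separately by $Ce^{-\gamma|t|/2}$. The resulting norms, $C/\gamma$ and $C/\sqrt\gamma$, again satisfy (20).

The $L^1$ bound proves the first part of (18). For the second part we need a lower bound on $\|I_*\|$. Parseval's identity and one integration by parts give

$$
\int I_*\,d\Delta=\frac{2\pi I_0}\gamma\left[c_1^2+c_2^2+\frac{2c_1c_2\gamma^2}{\gamma^2+\omega^2}+O\Big(\frac\epsilon\gamma\Big)\right]\ge\frac{cI_0}\gamma,
$$

because $c_1+c_2>0$ and $\gamma\le\gamma_0$. Moreover, $D\mathcal G-1$ is the Fourier transform of $(i\kappa\tau-\gamma/2)e^{-\gamma\tau/2+i\kappa\tau^2/2}$ on $\tau>0$. With $\Gamma=\gamma+\epsilon/\gamma$, it follows that

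$$
\int_{|D|>M\Gamma}|\mathcal G|^2\,dD\le\frac C{M\gamma}\qquad(M\ge1).
$$

For a large fixed $M$, two windows of width $2M\Gamma$ thus contain at least half the area. The Cauchy-Schwarz inequality gives $\|I_*\|\ge cI_0/(\gamma\sqrt\Gamma)$. By (20) and Parseval's identity, the relative error is at most

$$
C\sqrt\Gamma\,\min(\epsilon\gamma^{-3/2},1).
$$

This is $O(\sqrt{\epsilon/\gamma})$ for $\gamma\le\sqrt\epsilon$ and $O(\epsilon/\gamma)$ for $\gamma\ge\sqrt\epsilon$, which completes the proof.

We close with the limits of the result. The theorem concerns the amplitude (3). Like Ref. [1], it assumes an optically thin cloud and omits processes with two quasi-particles. It holds at fixed momentum transfer and trap anisotropy and excludes the two ends of the band. We have not computed the constants in (18). Line widths $\gamma\lesssim\omega_T$ are not covered. There a confined excited atom survives for a full oscillation, its discrete levels become visible, and no smooth line shape is to be expected.

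---

[1] E. Timmermans and P. Tommasini, *Thomas-Fermi Description of Incoherent Light Scattering from an Atomic-Trap BEC*, cond-mat/9707319.

[2] J. Javanainen, Phys. Rev. Lett. **75**, 1927 (1995).

[3] J. Stenger *et al.*, Phys. Rev. Lett. **82**, 4569 (1999); D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **83**, 2876 (1999).

[4] A. Csordás, R. Graham and P. Szépfalusy, cond-mat/9711140.

[5] F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn and S. Stringari, Phys. Rev. A **61**, 063608 (2000).

[6] A. Brunello *et al.*, cond-mat/0104051; P. B. Blakie, R. J. Ballagh and C. W. Gardiner, cond-mat/0108480.

[7] E. Timmermans and P. Tommasini, *Resonant Light Scattering to Measure BEC-Pairing*, cond-mat/9707321.

[8] R. M. F. Andersen *et al.*, arXiv:2606.24568. This work treats the transmission of optically dense clouds with a local susceptibility.

[9] M. Bienert, W. Merkel and G. Morigi, quant-ph/0511161.

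[10] S.-Y. Lee and E. J. Heller, J. Chem. Phys. **71**, 4777 (1979); F. Gel'mukhanov and H. Ågren, Phys. Rep. **312**, 87 (1999).

[11] M. Ö. Oktel and L. S. Levitov, cond-mat/9812217.

[12] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[13] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006); C. Gallo and D. Pelinovsky, arXiv:0911.3913; G. D. Karali and C. Sourdis, arXiv:1205.5997.

[14] P. D. Lax, Duke Math. J. **24**, 627 (1957).

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 7.7. A real phase with a single nondegenerate critical point in two variables gives $2\pi\epsilon\,|\det F''|^{-1/2}e^{iF_c/\epsilon+i\pi\,\mathrm{sgn}F''/4}$ times an asymptotic series in $\epsilon$. The series begins with the amplitude at the critical point, and its coefficients depend smoothly on parameters.
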